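\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\S}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sn}{sn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Log-concavity and fundamental gaps]{Log-concavity and fundamental gaps of convex domains in positive curvature}
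\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In dimension at least three, we show that log-concavity of the first Dirichlet eigenfunction on small convex domains characterizes constant nonnegative curvature, and so fails on $\CP^m$ for $m\geq2$. We also show that positive sectional curvature gives no lower bound for the fundamental gap of a convex domain in terms of its dimension and diameter.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The convexity of a domain strongly constrains its lowest Dirichlet eigenvalues and eigenfunctions. Let $\Om$ be a bounded domain of diameter $D$, let $\lambda_1<\lambda_2$ be its first two Dirichlet eigenvalues, and let $u>0$ be its first eigenfunction. If $\Om\subset\R^n$ is convex, a theorem of Brascamp and Lieb \cite{BL76} says that
\begin{equation}\label{logconcave}
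\Hess\log u\leq0.
\end{equation}
Singer, Wong, Yau and Yau \cite{SWYY85} deduced from \eqref{logconcave} that $\lambda_2-\lambda_1\geq\pi^2/(4D^2)$. By refining \eqref{logconcave}, Andrews and Clutterbuck \cite{AC11} proved the fundamental gap conjecture
\begin{equation}\label{gap}
\lambda_2-\lambda_1\geq\frac{3\pi^2}{D^2}.
\end{equation}

Both statements persist on the round sphere. The first is due to Lee and Wang \cite{LW87}, and the second to Seto--Wang--Wei \cite{SWW19}, He--Wei \cite{HW20} and Dai--Seto--Wei \cite{DSW21}.

\begin{thm}\label{known}
Let $\Om$ be a smooth bounded strictly convex domain in $\R^n$ or in $\S^n$. Then \eqref{logconcave} and \eqref{gap} hold.
\end{thm}

\noindent Negative curvature destroys both. Shih \cite{Shi89} found convex domains in the hyperbolic plane on which $u$ has a non-convex superlevel set. Bourni, Clutterbuck, Nguyen, Stancu, Wei and Wheeler \cite{BCNSWW22} showed that $D^2(\lambda_2-\lambda_1)$ can be arbitrarily small for convex domains in $\mathbb H^n$. Khan and Nguyen \cite{KN24} extended this to every manifold that has one tangent plane of negative curvature.\\

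These results leave the case of variable positive curvature. For convex domains in $n$-manifolds of positive sectional curvature there are two basic questions.
\begin{enumerate}
\item[(A)] Is the first eigenfunction log-concave?
\item[(B)] Does \eqref{gap} hold, at least with $3\pi^2$ replaced by some $c(n)>0$?
\end{enumerate}
On surfaces, Khan--Nguyen--Tuerkoen--Wei \cite{KNTW25} and Khan--Tuerkoen--Wei \cite{KTW23} proved log-concavity and gap estimates under conditions on the derivatives of the curvature. In higher dimensions, Khan, Saha and Tuerkoen \cite{KST25} treated conformal deformations of space forms under additional hypotheses. Aryan and Law \cite{AL25} obtained a concavity principle for a class of equations on nonnegatively curved locally symmetric spaces. In the literature known to us, both questions are open for $n\geq3$, and (A) is open even on $\CP^2$.\\

We answer both questions in the negative in every dimension $n\geq3$. The domains that we construct are convex in a strong sense.

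\begin{defn}
A subset of a Riemannian manifold $M$ is \emph{convex} if any two of its points are joined by a unique minimizing geodesic of $M$, and this geodesic lies in the subset. A relatively compact convex domain is \emph{strictly convex} if its boundary is smooth and has positive definite second fundamental form.
\end{defn}

Our first theorem shows that any dependence of the sectional curvature on the plane, however small, rules out \eqref{logconcave}.

\begin{thm}\label{main1}
Let $(M,g)$ be a Riemannian manifold of dimension $n\geq3$. Suppose that the sectional curvatures at a point $o\in M$ are not all equal. Then every neighborhood of $o$ contains a strictly convex domain whose first Dirichlet eigenfunction has a non-convex superlevel set. In particular, this eigenfunction is not log-concave.
\end{thm}

\noindent This leads to a rigidity theorem, which says that the spaces in Theorem \ref{known} are locally the only ones where log-concavity holds.

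\begin{thm}\label{main2}
Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq3$. The following statements are equivalent.
\begin{enumerate}
\item $(M,g)$ has constant nonnegative sectional curvature.
\item Every point has a neighborhood in which the first eigenfunction of each strictly convex domain is log-concave.
\item Every point has a neighborhood in which the first eigenfunction of each strictly convex domain has convex superlevel sets.
\end{enumerate}
\end{thm}

\begin{cor}\label{kahler}
Every non-flat K\"ahler manifold of complex dimension $m\geq2$ contains arbitrarily small strictly convex domains on which \eqref{logconcave} fails. This applies in particular to $(\CP^m,\omega_{\mathrm{FS}})$.
\end{cor}

The failure of log-concavity does not by itself make the gap small. Question (B) is settled by a second construction.

\begin{thm}\label{main3}
For every $n\geq3$ and every $\eps>0$, there are a smooth metric on $\S^n$ with positive curvature operator and a strictly convex domain $\Om$ for this metric such that
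\begin{equation}
\lambda_2(\Om)-\lambda_1(\Om)<\frac{\eps}{\diam(\Om)^2}.
\end{equation}
\end{thm}

\noindent The metric in Theorem \ref{main3} depends on $\eps$. We do not decide whether \eqref{gap} holds for the Fubini--Study metric itself, and we make no claim about surfaces.\\

Our interest in unequal Jacobi profiles comes from the work of Fan, Xiong and Yang \cite{FXY25}. They evaluate the index form of a geodesic $\gamma$ in a K\"ahler manifold on fields with two different profiles: $\sn_{2c}$ on the complex line of $\gamma'$, and $\sn_{c/2}$ on its orthogonal complement. The ratio of the two profiles then determines which combination of curvatures enters their Laplacian comparison. A similar ratio appears in our first construction. If a wedge is transported along a geodesic by Jacobi fields with unequal profiles, its opening angle changes, although its faces can be kept convex (Theorem \ref{wedge}). The angle determines the order to which $u$ vanishes on the edge, and a variable order of vanishing makes $\Hess\log u$ unbounded from above. In Theorem \ref{main3}, the radial and angular Jacobi fields along a tube have different profiles. The cross-sections then keep their radius while their first eigenvalue forms a double well.

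Several other ingredients have precedents. Lemma \ref{expansion} is a special case of the edge asymptotics that go back to Kondrat'ev \cite{Kon67} (see \cite{CD93} for variable angles); we include a proof. Andrews, Clutterbuck and Hauer \cite{ACH20} used corner asymptotics to disprove log-concavity for Robin eigenfunctions in $\R^n$. Thin domains with two wells are the mechanism of \cite{BCNSWW22,KN24}, where negative curvature makes the domain narrower in the middle. Lemma \ref{double} is a form of the familiar smoothing of a double along a convex boundary (cf.\ \cite{Per97}).

\section{Index forms and convex wedges}

Let $(M,g)$ have dimension $n\geq3$, let $e\in T_oM$ be a unit vector, and put $\gamma(t)=\exp_o(te)$. Choose an orthonormal basis $e_1,\dots,e_{n-1}$ of $e^\perp$ consisting of eigenvectors of $R(\cdot,e)e$, with eigenvalues $\kappa_1,\dots,\kappa_{n-1}$. Parallel transport of this basis identifies the normal spaces of $\gamma$ with $\R^{n-1}$, and $R(\cdot,\gamma')\gamma'$ with a symmetric matrix $R(t)$. The index form on $[0,t]$ is
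\begin{equation}
I_t(V,V)=\int_0^t\left(|V'|^2-\la RV,V\ra\right).
\end{equation}
Let $Y(t)$ be the matrix of Jacobi fields determined by
\begin{equation}
Y''+RY=0,\qquad Y(0)=\mathrm{id},\qquad Y'(0)=0.
\end{equation}
For small $t$, the matrix $S=Y'Y^{-1}$ is symmetric and satisfies $S'+S^2+R=0$ and $S(0)=0$. It represents the index form on these fields: $I_t(V,V)=\la S(t)V(t),V(t)\ra$ for $V=Yv$ with $v\in\R^{n-1}$.

The next theorem is the geometric basis of Theorem \ref{main1}.

\begin{thm}\label{wedge}
There are smooth functions $F_+,F_-$ near $o$ with
\begin{equation}
F_\pm(o)=0,\qquad\nabla F_\pm(o)=-e_1\pm e_2,\qquad\Hess F_\pm\geq0,
\end{equation}
and with the following property. Let $\beta$ be the interior dihedral angle of the wedge $W=\{F_+<0,\ F_-<0\}$ along its edge $E=\{F_+=F_-=0\}$. Then $E$ contains a smooth curve $\sigma(t)=\gamma(t)+O(t^4)$ along which
\begin{equation}\label{angle}
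\beta(\sigma(t))=\frac\pi2+\frac{\kappa_1-\kappa_2}{2}\,t^2+O(t^3).
\end{equation}
\end{thm}

\begin{proof}
Use Fermi coordinates $(t,y)$ along $\gamma$, and set $\varrho^2=t^2+|y|^2$. In these coordinates
\[
g_{tt}=1-\la R(t)y,y\ra+O(|y|^3),\qquad g_{tj}=O(|y|^2),\qquad g_{jl}=\delta_{jl}+O(|y|^2).
\]
Hence all Christoffel symbols are $O(|y|)$, and
\begin{equation}\label{christoffel}
\Gamma^j_{tt}=(R(t)y)_j+O(|y|^2).
\end{equation}
Let $N_i=(Y^{-1})^{T}e_i$ be the frame dual to the Jacobi fields $Ye_i$. It satisfies
\begin{equation}\label{dual}
N_i'=-SN_i,\qquad N_i''=(R+2S^2)N_i.
\end{equation}
If $V$ is the Jacobi field with $V'(0)=0$ and $V(t)=N_i(t)$, then
\[
\frac{d}{dt}|N_i|^2=-2I_t(V,V)=2\kappa_it+O(t^2),
\]
and therefore
\begin{equation}\label{lengths}
|N_i(t)|^2=1+\kappa_it^2+O(t^3).
\end{equation}

Define $x_i=\la N_i(t),y\ra$. By \eqref{christoffel} and \eqref{dual}, the terms containing $R$ cancel in
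\[
\Hess x_i(\p_t,\p_t)=\la N_i'',y\ra-\la Ry,N_i\ra+O(|y|^2)=O(\varrho^2).
\]
The other components of $\Hess x_i$ are $O(\varrho)$. So, for $\xi=\xi_0\p_t+\xi'$ with $\xi'$ in the span of the $\p_{y_j}$,
\[
|\Hess x_i(\xi,\xi)|\leq C\left(\varrho^2\xi_0^2+\varrho|\xi_0||\xi'|+\varrho|\xi'|^2\right),
\]
where the norms are those of the coordinates. For small $\varrho$ we also have
\[
\Hess|y|^2(\xi,\xi)\geq2|\xi'|^2-C\varrho^2|\xi|^2,\qquad
\Hess\varrho^4(\xi,\xi)\geq3\varrho^2|\xi|^2.
\]
By the Cauchy--Schwarz inequality there is a constant $B>0$ such that, near $o$,
\[
\Hess\left(-x_1\pm x_2+|y|^2\right)(\xi,\xi)\geq-B\varrho^2|\xi|^2.
\]
Consequently the functions
\begin{equation}\label{faces}
F_\pm=-x_1\pm x_2+|y|^2+B\varrho^4
\end{equation}
are convex near $o$.

The functions $t,y_3,\dots,y_{n-1},F_+,F_-$ are coordinates near $o$. Let $\sigma$ be the $t$-axis of this system. Since $F_\pm(\gamma(t))=Bt^4$, we have $\sigma(t)=\gamma(t)+O(t^4)$. On $\gamma$ one has $\nabla F_\pm=-N_1\pm N_2+4Bt^3\gamma'$. By \eqref{lengths}, at the point $\sigma(t)$,
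\[
\cos\beta=-\frac{\la\nabla F_+,\nabla F_-\ra}{|\nabla F_+||\nabla F_-|}
=-\frac{|N_1|^2-|N_2|^2+O(t^4)}{2+O(t^2)}
=-\frac{\kappa_1-\kappa_2}{2}\,t^2+O(t^3).
\]
This gives \eqref{angle}.
\end{proof}

\section{Level sets of first eigenfunctions}

This section contains the proofs of Theorem \ref{main1}, Theorem \ref{main2} and Corollary \ref{kahler}. Let $W$ be the wedge of Theorem \ref{wedge}. We use the coordinates
\[
s=(t,y_3,\dots,y_{n-1}),\qquad\zeta=(\zeta_1,\zeta_2)=-\frac1{\sqrt2}(F_+,F_-).
\]
Then $W=\{\zeta_1>0,\ \zeta_2>0\}$, and $d\zeta_1,d\zeta_2$ are orthonormal at $o$. Choose a smooth family of matrices $A(s)$ with $A(0)=\mathrm{id}$ such that the components of $z=A(s)\zeta$ have orthonormal differentials along $E$, and the face $\{\zeta_2=0\}$ is $\{z_2=0,\ z_1\geq0\}$. In polar coordinates $z=(r\cos\theta,r\sin\theta)$, the wedge is $\{0<\theta<\beta(s)\}$. We put
\begin{equation}
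k(s)=\frac{\pi}{\beta(s)},\qquad\varphi=k(s)\theta\in(0,\pi).
\end{equation}
By \eqref{angle},
\begin{equation}\label{exponent}
k(0)=2,\qquad\p_tk(0)=0,\qquad\p_t^2k(0)=-\frac4\pi(\kappa_1-\kappa_2).
\end{equation}
We work so close to $o$ that $|k-2|\leq1/8$. The notation $f=\cO(r^a)$ means that $f$, and every derivative of $f$ formed from $\p_s$, $r\p_r$ and $\p_\varphi$, is $O(r^a)$ near $o$.

\begin{lemma}\label{expansion}
Let $\lambda\geq0$. Suppose that, near $o$, the function $u$ is continuous on $\overline W$, positive in $W$, zero on $\p W$, and satisfies $\Delta u+\lambda u=0$ in $W$. Then
\begin{equation}\label{asymptotics}
u=c(s)\,r^{k(s)}\sin\varphi+\cO(r^{11/4}),
\end{equation}
where $c$ is smooth and $c(0)>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $u=\cO(r^{7/4})$.} Put $P=\Delta+\lambda$ and $U_a=W\cap\{|s|<a,\ |\zeta|<a\}$. The function
\[
\Theta=|\zeta|^{7/4}\cos\left(\frac{15}8\left(\arg\zeta-\frac\pi4\right)\right)
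\]
is comparable to $|\zeta|^{7/4}$ on the closed quadrant. Its Euclidean Laplacian in $\zeta$ is a negative multiple of $\Theta/|\zeta|^2$, and $P\Theta$ differs from this Laplacian by $O(|s|+|\zeta|)|\zeta|^{-1/4}$. We may therefore fix $a>0$ so small that $P$ satisfies the maximum principle on $U_a$, and $P\Theta\leq-c_1|\zeta|^{-1/4}$ there with $c_1>0$.

Let $a''<a'\leq a$. Suppose that $w\in C(\overline{U_{a'}})\cap C^2(U_{a'})$ vanishes on $\p W$. We claim that
\begin{equation}\label{barrier}
Pw=O(|\zeta|^{-1/4})\ \text{ on }U_{a'}\quad\Longrightarrow\quad w=O(|\zeta|^{7/4})\ \text{ on }U_{a''}.
\end{equation}
Indeed, take $c_2>0$ small and $C$ large. For every $|s_0|\leq a''$, the maximum principle gives $|w|\leq C(\Theta+c_2|s-s_0|^2)$, and we evaluate this at $s=s_0$.

We now show by induction on $|\alpha|$ that, on every $U_{a'}$ with $a'<a$,
\begin{equation}\label{rough}
|D^j\p_s^\alpha u|\leq C|\zeta|^{7/4-j}\qquad\text{for all }j\geq0,
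\end{equation}
where $D$ denotes arbitrary derivatives in $(s,\zeta)$. For $\alpha=0$, apply \eqref{barrier} and then the Schauder estimates on balls and half-balls of radius comparable to $|\zeta|$. Suppose that $|\alpha|\geq1$ and that \eqref{rough} holds for lower orders. Then $w=\p_s^\alpha u$ is $O(|\zeta|^{3/4})$, so it is continuous up to the edge, and it vanishes on $\p W$. Moreover, $Pw=[P,\p_s^\alpha]u$ is a combination, with smooth coefficients, of terms $D^j\p_s^{\alpha'}u$ with $j\leq2$ and $|\alpha'|<|\alpha|$. Thus $D^jPw=O(|\zeta|^{-1/4-j})$ for all $j$, and \eqref{barrier} and the Schauder estimates apply again. This proves \eqref{rough}, which implies $u=\cO(r^{7/4})$.

\emph{Step 2: the expansion.} In the coordinates $(s,z)$,
\[
\Delta=\p_{z_1}^2+\p_{z_2}^2+\sum a_{ij}\p_{z_i}\p_{z_j}+Q,
\]
where the smooth functions $a_{ij}$ vanish on $E$, and each term of $Q$ contains at most one $z$-derivative. Multiply $u$ by a cutoff function of $r$ that equals one near $r=0$. By Step 1, the resulting function, still denoted by $u$, satisfies
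\begin{equation}\label{slice}
(r\p_r)^2u+k^2\p_\varphi^2u=G,\qquad G=\cO(r^{11/4}),
\end{equation}
for $0<r<\infty$. Let $u_j(s,r)$ and $G_j(s,r)$ be the coefficients of $\sin j\varphi$ in $u$ and $G$. Then $\left((r\p_r)^2-j^2k^2\right)u_j=G_j$. Each $u_j$ is bounded, and $k<11/4<2k$. It follows that
\begin{align*}
u_1(s,r)&=c(s)r^k+\frac1{2k}\int_0^1\left(\tau^{-k}-\tau^k\right)G_1(s,r\tau)\,\frac{d\tau}\tau,\\
u_j(s,r)&=-\frac1{2jk}\int_0^\infty\min(\tau,\tau^{-1})^{jk}\,G_j(s,r\tau)\,\frac{d\tau}\tau\qquad(j\geq2).
\end{align*}
Differentiating the kernels in $s$ only produces powers of $j\log\tau$. Hence the first integral is $\cO(r^{11/4})$, and $c$ is smooth. For $j\geq2$ we have $jk-11/4\geq j/2$. So each derivative of $u_j$ formed from $\p_s$ and $r\p_r$ is bounded by $Cj^{-2}r^{11/4}$, with $C$ independent of $j$.

Summing over $j$, we find that $u-cr^k\sin\varphi$ and its derivatives under $\p_s$ and $r\p_r$ are $O(r^{11/4})$. This difference also solves \eqref{slice}, which gives the same bound for the derivatives involving $\p_\varphi$. Thus \eqref{asymptotics} holds.

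\emph{Step 3: $c(0)>0$.} For $0<\eta\leq1/4$, let $q=\zeta_1\zeta_2-\eta(|s|^2+|\zeta|^2)$. Near $o$, and with positive constants independent of $\eta$,
\[
q\leq|\zeta|^2,\qquad|\nabla q|^2\geq c_3|\zeta|^2,\qquad\Delta q\geq-C(\eta+|s|+|\zeta|).
\]
If $\eta$ and $a$ are small, then on $U_a\cap\{q>0\}$
\[
\Delta q^{5/4}=\frac54q^{1/4}\left(\Delta q+\frac{|\nabla q|^2}{4q}\right)\geq0.
\]
The closure of this set meets $\p W$ only at $o$, and $u$ is positive and superharmonic in $W$. The maximum principle gives $u\geq c_4q^{5/4}$ on this set, with $c_4>0$. Hence $u\geq c_5r^{5/2}$ on the ray $\{s=0,\ \varphi=\pi/2\}$, with $c_5>0$. Since $5/2<11/4$, the expansion \eqref{asymptotics} forces $c(0)>0$.
\end{proof}

\begin{prop}\label{hessian}
Let $u$ be as in Lemma \ref{expansion}, and let $p_r$ be the point with coordinates $(s,r,\varphi)=(0,r,\pi/2)$. As $r\to0$, there are vectors $\xi_r\in T_{p_r}M$ with $\xi_r\to e$ such that $du(\xi_r)=0$ and
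\begin{equation}\label{blowup}
\Hess\log u(\xi_r,\xi_r)=\frac4\pi(\kappa_1-\kappa_2)\log\frac1r+O(1).
\end{equation}
\end{prop}

\begin{proof}
Let $v=\log u$. In the sector $\pi/4\leq\varphi\leq3\pi/4$, Lemma \ref{expansion} gives
\[
v=k(s)\log r+\log c(s)+\log\sin\varphi+\cO(r^{1/2}).
\]
In particular, $|dv|=O(1/r)$ there. Let $T$ be the field $\p/\p t$ of the coordinate system $(s,z)$, and let $Z=z_1\p_{z_1}+z_2\p_{z_2}$. Both are smooth near $o$. In the coordinates $(s,r,\varphi)$ they are
\[
T=\p_t+\frac{\p_tk}{k}\,\varphi\,\p_\varphi,\qquad Z=r\p_r.
\]
By \eqref{exponent}, at $p_r$ we have
\[
Zv=2+o(1),\qquad TTv=\p_t^2k(0)\log r+O(1),
\]
while $Tv$, $TZv$ and $ZZv$ are bounded.

The integral curve of $T$ through $o$ is $\sigma$, so $\nabla_TT$ vanishes at $o$. The fields $\nabla_TZ$ and $\nabla_ZZ$ vanish on $E$. All three are therefore $O(r)$ at $p_r$, and their pairings with $dv$ are bounded. Hence
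\[
\Hess v(T,T)=\p_t^2k(0)\log r+O(1),
\]
and $\Hess v(T,Z)$ and $\Hess v(Z,Z)$ are bounded. The vector $\xi_r=T-(Tv/Zv)Z$ has the required properties.
\end{proof}

\noindent The next observation allows us to pass to smooth domains.

\begin{lemma}\label{exhaust}
Let a relatively compact convex domain $\Om$ be the increasing union of convex domains $\Om_j$. If the first eigenfunction of $\Om$ has a non-convex superlevel set, then so does that of $\Om_j$ for all large $j$.
\end{lemma}

\begin{proof}
Let $u$ and $u_j$ be the positive first eigenfunctions, normalized in $L^2$. Since $C_c^\infty(\Om)$ is dense in $H^1_0(\Om)$, we have $\lambda_1(\Om_j)\to\lambda_1(\Om)$. Every weak limit of the $u_j$ in $H^1_0(\Om)$ is then a nonnegative normalized minimizer, and so equals $u$. By interior estimates, $u_j\to u$ locally uniformly. By hypothesis there are $p_\pm\in\Om$, and a point $p$ on the minimizing geodesic between them, with $u(p)<\min\{u(p_+),u(p_-)\}$. This strict inequality holds for $u_j$ when $j$ is large.
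\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $R(\cdot,e)e$ were a multiple of the identity on $e^\perp$ for every unit vector $e\in T_oM$. Then any two planes with a common line would have the same curvature, and hence all planes would. So we may choose $e,e_1,e_2$ with $\kappa_1>\kappa_2$.

Let $F_\pm$ be given by Theorem \ref{wedge}, and put $F_0=d(o,\cdot)^2-\delta^2$. Take $\delta$ so small that $B(o,2\delta)$ is convex and lies in the given neighborhood, and that $\Hess F_0>0$ and $\Hess F_\pm\geq0$ on this ball. Then
\[
\Om=\{F_0<0,\ F_+<0,\ F_-<0\}
\]
is a convex domain that agrees with $W$ near $o$. Its boundary is Lipschitz near $o$, so its first eigenfunction $u$ satisfies the hypotheses of Lemma \ref{expansion}. By Proposition \ref{hessian}, for small $r$ the function $\tau\mapsto u(\exp_{p_r}(\tau\xi_r))$ has a strict local minimum at $\tau=0$. Thus $u$ has a non-convex superlevel set.

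The smooth functions
\[
\Phi_j=\frac1j\log\left(e^{jF_0}+e^{jF_+}+e^{jF_-}\right)
\]
have positive definite Hessian and decrease to $\max\{F_0,F_+,F_-\}$. For large $j$, the sets $\Om_j=\{\Phi_j<0\}$ are strictly convex domains, and they increase to $\Om$. The theorem now follows from Lemma \ref{exhaust}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorem \ref{known} shows that (1) implies (2), and (2) clearly implies (3). If (3) holds, then Theorem \ref{main1} and Schur's lemma show that the curvature is constant. It remains to exclude negative curvature. This is the phenomenon of \cite{Shi89,BCNSWW22}, and we give a short argument for the form that we need.

In the Klein model of $\mathbb H^n$, with coordinates $(\tau,y)\in\R\times\R^{n-1}$, consider the convex cylinder $\Om_w=\{|\tau|<\delta,\ |y|<w\}$. Here $\delta$ is small and fixed, and $w\to0$. Up to a factor $1+O(w)$, the metric on $\Om_w$ is
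\[
\frac{d\tau^2}{(1-\tau^2)^2}+\frac{|dy|^2}{1-\tau^2}.
\]
Let $u_w$ be the normalized first eigenfunction, and let $\mu_0$ be the first eigenvalue of the unit ball in $\R^{n-1}$. The Poincar\'e inequality on the slices $\{\tau=\mathrm{const}\}$, and test functions supported near $\tau=\delta$, give
\[
(1-o(1))\,\mu_0\int_{\Om_w}(1-\tau^2)u_w^2\leq w^2\lambda_1(\Om_w)\leq\mu_0(1-\delta^2)+o(1).
\]
So the integral of $u_w^2$ over $\{|\tau|\leq\delta/2\}$ tends to zero. On the other hand, $u_w$ is even in $\tau$. If all its superlevel sets were convex, then $u_w(\cdot,y)$ would be non-increasing in $|\tau|$, and this integral would be bounded below independently of $w$. Hence $u_w$ has a non-convex superlevel set for small $w$.

Finally, exhaust $\Om_w$ by domains that are strictly convex for the Euclidean metric. They are strictly convex for the Klein metric as well, because the two metrics have the same unparametrized geodesics. By Lemma \ref{exhaust}, statement (3) fails on $\mathbb H^n$.
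\end{proof}

\begin{proof}[Proof of Corollary \ref{kahler}]
Suppose that all sectional curvatures at a point equal $\kappa$. For unit vectors $X,X'$ with $X'\perp X,JX$, the K\"ahler identity gives
\[
\kappa=R(X,X',X',X)=R(X,X',JX',JX)=0.
\]
So Theorem \ref{main1} applies at every point where the curvature does not vanish.
\end{proof}

\section{Fundamental gaps under positive curvature}

We turn to Theorem \ref{main3}. The metric is first built on a closed ball, and two lemmas will then place it on the sphere. The first is a uniform version of Whitehead's theorem on convex neighborhoods \cite{Whi32}.

\begin{lemma}\label{whitehead}
For each $\Lambda\geq1$ there is $\delta_0=\delta_0(n,\Lambda)>0$ with the following property. Let $\delta\leq\delta_0$, and let $N\subset\R^n$ be the closed ball of radius $4\delta$ about the origin. Let $g$ be a metric on $N$ whose Christoffel symbols have $C^1$-norm at most $\Lambda$. Then $\p N$ has positive definite second fundamental form. Any two interior points are joined by exactly one geodesic of $N$, which is the only shortest curve between them.
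\end{lemma}

\begin{proof}
Norms in this proof are Euclidean, and constants depend only on $n$ and $\Lambda$. For small $\delta$, the squared Euclidean norm has positive definite $g$-Hessian. This gives the assertion about $\p N$. It also shows that shortest curves between interior points avoid $\p N$, and so are geodesics.

A geodesic $c:[0,1]\to N$ satisfies $|\ddot c|\leq C|\dot c|^2$. It has bounded Euclidean curvature and stays in a ball of radius $4\delta$, so for small $\delta$ its Euclidean length is at most $16\delta$. Along $c$, the oscillation of $\log|\dot c|$ is at most $C$ times this length. Hence $|\dot c|\leq C\delta$. If two such geodesics have the same endpoints, their difference $w$ satisfies $|\ddot w|\leq C\delta(|w|+|\dot w|)$ and $w(0)=w(1)=0$. For small $\delta$ this forces $w=0$.
\end{proof}

\begin{lemma}\label{double}
Let $(N,g)$ be compact with positive curvature operator, and suppose that $\p N$ has positive definite second fundamental form. Let $U$ be open and relatively compact in the interior of $N$. Then the double $DN$ has a smooth metric with positive curvature operator, and a $1$-Lipschitz map $\Pi:DN\to N$, such that $\Pi^{-1}(U)$ is the disjoint union of two open sets, each mapped isometrically onto $U$.
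\end{lemma}

\begin{proof}
Let $\rho$ be the distance to $\p N$, and write $g=d\rho^2+g_\rho$ on a collar $\{\rho\leq2a\}$. Take $a$ so small that the collar misses $U$ and $\mathrm{II}=-\frac12\p_\rho g_\rho$ is positive definite on it. Choose a smooth even function $\psi$ with $\psi(\rho)=|\rho|$ for $|\rho|\geq a$ and $\psi''>0$ on $(-a,a)$. On the doubled collar, use the metric $d\rho^2+g_{\psi(\rho)}$ and the map $\Pi(\rho,x)=(\psi(\rho),x)$. Elsewhere keep $g$ and the obvious projection. Since $|\psi'|\leq1$, the map $\Pi$ is $1$-Lipschitz.

Let $\cR$ and $\widetilde\cR$ be the old and new curvature operators, viewed as quadratic forms. Consider a bivector $\p_\rho\wedge X+\alpha$, with $X$ and $\alpha$ tangent to a level set of $\rho$. The Riccati, Codazzi and Gauss equations give
\begin{align*}
\widetilde\cR(\p_\rho\wedge X+\alpha)={}&\cR(\psi'\p_\rho\wedge X+\alpha)+\psi''\,\mathrm{II}(X,X)\\
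&+(1-\psi'^2)\,(\Lambda^2\mathrm{II})(\alpha,\alpha),
\end{align*}
where $\cR$ and $\mathrm{II}$ are evaluated at distance $\psi(\rho)$ from $\p N$. For $|\rho|<a$ the first term is nonnegative, and the sum of the other two is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
\emph{Step 1: a family of nonnegatively curved metrics.} Use coordinates $(t,x)\in\R\times\R^{n-1}$ with $r=|x|$ and $t^2+r^2\leq1/4$. Let $d\vartheta^2$ be the round metric on $\S^{n-2}$. For $L\geq1$, set
\begin{equation}\label{metric}
g_L=L^2dt^2+dr^2+f^2d\vartheta^2,\qquad f=b(t)\sin\frac{r}{b(t)},\qquad b(t)=1-t^2.
\end{equation}
The slice metric $h_t=dr^2+f^2d\vartheta^2$ is that of a round $(n-1)$-sphere of radius $b(t)$ in normal coordinates. In particular, $g_L$ is smooth across $r=0$.

Away from the axis, $g_L$ is a warped product over the flat base $L^2dt^2+dr^2$. The eigenvalues of its curvature operator are $0$, the eigenvalues of $-\Hess f/f$ on the base, and, if $n\geq4$, the number $(1-|\nabla f|^2)/f^2$. Put $\theta=r/b\in[0,2/3]$. The function $(b,r)\mapsto b\sin(r/b)$ is concave, and its $b$-derivative $\sin\theta-\theta\cos\theta$ lies in $[0,\sin\theta]$. Since $b$ is concave and $|b'|\leq1$, it follows that $f$ is concave on the base and that $|\nabla f|^2\leq\cos^2\theta+\sin^2\theta=1$. Thus $g_L$ has nonnegative curvature operator.

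In the coordinates $(t,x)$, the nonzero Christoffel symbols of $g_L$ are those of $h_t$ together with the entries of $\frac12h_t^{-1}\p_th_t$ and $-\frac12L^{-2}\p_th_t$. Their $C^1$-norm is therefore at most $\Lambda-1$, for a constant $\Lambda$ independent of $L$. Fix $\delta\leq\min\{\delta_0(n,\Lambda),1/8\}$, and let $N=\{t^2+r^2\leq16\delta^2\}$.

\emph{Step 2: a convex domain with two wells.} Let $\nu(b,\ell)$ be the first Dirichlet eigenvalue of a geodesic ball of radius $\ell\leq\delta$ in the $(n-1)$-sphere of radius $b\in[3/4,1]$. It is continuous, and it tends to infinity as $\ell\to0$. It is also strictly increasing in $b$. To see this, let $b_1<b_2$, and let $\phi(r)$ be the first eigenfunction for $b_2$, so that $\phi'<0$ on $(0,\ell)$. The coefficient $(n-2)b^{-1}\cot(r/b)$ in the radial Laplacian is strictly increasing in $b$, because $n\geq3$. Hence $-\Delta\phi<\nu(b_2,\ell)\phi$ for $0<r<\ell$ on the sphere of radius $b_1$. Multiplying by $\phi$ and integrating gives $\nu(b_1,\ell)<\nu(b_2,\ell)$.

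For a positive integer $j$, consider the even function
\[
q(t)=\delta^2\left(\frac t{2\delta}\right)^{2j}+\frac{t^2}{j}.
\]
It satisfies $q''>0$, $q(0)=0$ and $q(2\delta)>\delta^2$, and $q(\delta)\to0$ as $j\to\infty$. Define
\begin{equation}
H=r^2+q(t),\qquad\Om=\{H<\delta^2\},\qquad\mu(t)=\nu\left(b(t),\sqrt{\delta^2-q(t)}\right).
\end{equation}
The closure of $\Om$ lies in the interior of $N$, and $\mu(t)$ is the first eigenvalue of the slice of $\Om$ at $t$. Since $b(\delta)<b(0)$, we can fix $j$ so large that $\mu(\delta)<\mu(0)$. The function $\mu$ tends to infinity at the ends of its interval of definition, so it has a minimum $\mu_*$. There are $\tau,c>0$ such that
\begin{equation}\label{wells}
\mu(t)\geq\mu_*+c\qquad\text{for }|t|\leq\tau.
\end{equation}
None of these data depends on $L$.

The Hessian formula for warped products gives
\[
\Hess_{g_L}H=q''dt^2+2dr^2+\left(2\theta\cot\theta+\frac{q'\,\p_tf}{L^2f}\right)f^2d\vartheta^2.
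\]
The ratio $\p_tf/f$ is bounded. Hence $\Hess_{g_L}H>0$ on $N$ for all large $L$.

\emph{Step 3: the gap of $(\Om,g_L)$.} The volume form of $g_L$ is $L\,dm$, where $dm=dt\,d\mathrm{vol}_{h_t}$, and
\[
|\nabla w|^2_{g_L}=L^{-2}(\p_tw)^2+|\nabla_xw|_{h_t}^2.
\]
Take a compactly supported function on a slice where $\mu=\mu_*$, with Rayleigh quotient close to $\mu_*$, and multiply it by a narrow bump function of $t$. Letting $L\to\infty$ with this test function fixed, we obtain
\[
\limsup_{L\to\infty}\lambda_1(\Om,g_L)\leq\mu_*.
\]
Let $u_L$ be the first eigenfunction, with $\int u_L^2\,dm=1$. The Poincar\'e inequality on each slice gives $\lambda_1(\Om,g_L)\geq\int\mu(t)u_L^2\,dm$. By \eqref{wells},
\begin{equation}
m_L:=\int_{\{|t|\leq\tau\}}u_L^2\,dm\leq\frac{\lambda_1(\Om,g_L)-\mu_*}{c}\longrightarrow0.
\end{equation}
Fix a smooth odd function $\chi(t)$ that equals $1$ for $t\geq\tau$. Since $u_L$ is even in $t$, the function $\chi u_L$ is orthogonal to $u_L$. Using it as a test function and integrating by parts, we find
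\[
(\lambda_2-\lambda_1)(\Om,g_L)\leq\frac{\int|\nabla\chi|^2u_L^2\,dm}{\int\chi^2u_L^2\,dm}\leq\frac{\max|\chi'|^2}{L^2}\cdot\frac{m_L}{1-m_L}.
\]
Any two points of $\Om$ can be joined through the axis, so $\diam(\Om,g_L)\leq4\delta L+2\delta$. We may therefore fix $L$ so large that $\Hess_{g_L}H>0$ on $N$ and
\begin{equation}\label{smallgap}
\diam(\Om)^2\,(\lambda_2-\lambda_1)(\Om)<\eps.
\end{equation}

\emph{Step 4: positive curvature on the sphere.} Put $g=e^{-2\eta H}g_L$ with $\eta>0$. The formula for a conformal change of metric gives
\[
e^{2\eta H}\mathrm{Rm}_g=\mathrm{Rm}_{g_L}+\eta\,g_L\wedge\Hess_{g_L}H+O(\eta^2),
\]
where $\wedge$ is the Kulkarni--Nomizu product. The tensor $g_L\wedge\Hess_{g_L}H$ is positive definite on bivectors. So $g$ has positive curvature operator on $N$ for small $\eta$. For small $\eta$ we also retain \eqref{smallgap} and $\Hess_gH>0$, and the Christoffel symbols of $g$ have $C^1$-norm at most $\Lambda$.

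By Lemma \ref{whitehead}, any two points of $\Om$ are joined by a unique shortest curve in $(N,g)$. This curve is a geodesic, and it stays in $\Om$ because $H$ is convex. Now apply Lemma \ref{double} with $U=\Om$, and identify $\Om$ with one of its two copies in $DN\cong\S^n$.

Let $\gamma$ be a minimizing geodesic of $DN$ between two points of $\Om$. Then $\Pi\circ\gamma$ is no longer than the shortest curve in $N$ between these points, so it traces that curve. Thus $\gamma$ lies in $\Pi^{-1}(\Om)$, and by connectedness it is the geodesic found above. Hence $\Om$ is convex in $DN$, and it is strictly convex because $\Hess_gH>0$. Its diameter and eigenvalues are unchanged, so \eqref{smallgap} still holds.
\end{proof}

\section{Examples}

We finish by computing the profiles in a few cases.

\begin{example}
Give $\CP^m$, $m\geq2$, the metric of constant holomorphic sectional curvature $2c$. For any unit vector $e$, take $e_1=Je$ and $e_2\perp e,Je$. Then $\kappa_1=2c$ and $\kappa_2=c/2$. The Jacobi fields $Ye_1$ and $Ye_2$ have the profiles $\cos(\sqrt{2c}\,t)$ and $\cos(\sqrt{c/2}\,t)$, which are the derivatives of the two profiles used in \cite{FXY25}. The wedge defined by \eqref{faces} is
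\[
\frac{y_1}{\cos(\sqrt{2c}\,t)}>\frac{|y_2|}{\cos(\sqrt{c/2}\,t)}+|y|^2+B(t^2+|y|^2)^2.
\]
By Proposition \ref{hessian}, the first eigenfunction of its intersection with any small ball about $o$ satisfies
\[
\Hess\log u(\xi_r,\xi_r)=\frac{6c}\pi\log\frac1r+O(1).
\]
The eigenfunctions in Lemma \ref{exhaust} converge locally in $C^2$. So there is no constant $C$ for which $\Hess\log u\leq Cg$ holds on all small strictly convex domains in $\CP^m$.
\end{example}

\begin{example}
On the round sphere all normal Jacobi fields have the same profile. The quadratic term in \eqref{angle} vanishes, and so does the logarithm in \eqref{blowup}, in agreement with Theorem \ref{known}. This cancellation is unstable. A non-round ellipsoid in $\R^{n+1}$, $n\geq3$, does not have constant curvature. By Theorem \ref{main2}, log-concavity fails on some of its small strictly convex domains, however close it is to a round sphere.
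\end{example}

\begin{example}
In the metric \eqref{metric}, the $t$-lines are geodesics. Along them the radial Jacobi field $\p_r$ has constant length, while the angular Jacobi fields have the strictly concave profile $f(\cdot,r)$. The slices therefore become more curved away from $t=0$ without losing radius, and this lowers their first eigenvalue. For $n=2$ there are no angular fields, and $\nu(b,\ell)=\pi^2/(4\ell^2)$ does not depend on $b$. This is why the construction needs $n\geq3$.
\end{example}

\end{document}
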